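\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uy}{\underline{y}}
\newcommand{\rch}{\rightsquigarrow}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Perfect simulation without continuity: a short proof]{Perfect simulation for discontinuous chains of infinite memory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallo and Garcia gave a perfect simulation algorithm for kernels whose dependence on the past decays summably beyond the last occurrence of a reference string. We give a short proof of their theorem that this algorithm stops and goes back a distance of finite mean. A union bound shows that the forward construction has a probability $q>0$ of never getting stuck, and Kac's argument shows that the mean distance is exactly $1/q-1$. No rescaling, auxiliary chain or renewal theorem is needed. We also prove the underlying decomposition of the kernel and the existence, uniqueness and regeneration of the stationary chain.
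\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the perfect simulation theorem of \citet[Theorem 5.1]{GG10}, with the same hypotheses and for the same algorithm.

Coupling from the past is due to \citet{PW}. It was carried over to continuous kernels of infinite memory by \citet{CFF}, by means of the decomposition of \citet{Kal}, and to certain discontinuous context trees by \citet{Gal}. \citet{GG10} combined the two constructions. They fix a string $w$, require continuity only beyond the last occurrence of $w$, and allow discontinuities at all pasts which avoid $w$. Their result was later recovered as a case of the more general theorem of \citet{GG13}. Other algorithms, under other hypotheses, are given by \citet{DP}, \citet{Gar} and \citet{DLL}.

Our proof studies a single number, the probability $q$ that the construction started with no knowledge of the past goes on forever. We bound $q$ from below by a first moment computation, and all the conclusions follow from $q>0$. The only outside result we use is the ergodic theorem for an i.i.d.\ sequence.

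Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:mot} compares the argument with earlier ones. Sections~\ref{sec:mix} and~\ref{sec:sim} rebuild the decomposition and the algorithm of Gallo and Garcia and state their two theorems. The new proof is in Sections~\ref{sec:q} and~\ref{sec:kac}. Section~\ref{sec:concl} contains some closing remarks.

\section{Notation and definitions}\label{sec:not}

The alphabet $A=\{1,2,\ldots\}$ is finite or countable. We write $A^\star$ for the set of finite strings, $\emptyset$ for the empty string, $|v|$ for the length of $v$, and $a_m^n=a_m\ldots a_n$. A \emph{past} is a sequence $\uz=\ldots z_{-2}z_{-1}$. Strings are always written and concatenated with the oldest symbol on the left, even in a conditioning.

\subsection{Kernels and compatible chains}

A \emph{kernel} $P$ assigns to each past $\uz$, measurably, a probability distribution $P(\cdot|\uz)$ on $A$. A stationary chain $(X_i)_{i\in\Z}$ is \emph{compatible} with $P$ if the conditional law of $X_0$ given $X_{-\infty}^{-1}$ is almost surely $P(\cdot|X_{-\infty}^{-1})$. Throughout, ${\bf U}=(U_i)_{i\in\Z}$ is an i.i.d.\ sequence, uniform on $[0,1[$.

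\subsection{Context trees and the reference string}

A \emph{context tree} is a set $\tau$ of finite strings and pasts such that every past has exactly one suffix in $\tau$. A \emph{probabilistic context tree} also carries a distribution $p(\cdot|v)$ on $A$ for each $v\in\tau$.

Fix a nonempty string $w=w_1\ldots w_{|w|}$. For $k\ge0$, let $c_k(\uz)$ be the shortest suffix of $\uz$ of the form $xwy$ with $|x|=k$. It begins $k$ symbols before the last occurrence of $w$. If $w$ does not occur in $\uz$, put $c_k(\uz)=\uz$. In all cases put $c_{-1}(\uz)=\emptyset$. Then
\begin{equation}\label{eq:suffix}
\uy\text{ ends with }c_k(\uz)\quad\Longrightarrow\quad c_j(\uy)=c_j(\uz)\text{ for }-1\le j\le k.
\end{equation}
In particular the range $\tau_k$ of $c_k$ is a context tree. For $k\ge-1$ define
\[
\alpha_k(a|\uz):=\inf\{P(a|\uy):\uy\text{ ends with }c_k(\uz)\},\qquad
\alpha_k:=\inf_{\uz}\sum_{a\in A}\alpha_k(a|\uz),
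\]
and let both quantities be $0$ for $k=-2$. They are nondecreasing in $k$. For $k\ge0$, a past which avoids $w$ gives a sum equal to $1$, so $\alpha_k$ is the number $\alpha^w_k$ of \citet{GG10}. The number $\alpha(a):=\alpha_{-1}(a|\uz)=\inf_{\uy}P(a|\uy)$ does not depend on $\uz$.

\section{Motivation}\label{sec:mot}

\subsection{Continuous kernels}

In the construction of \citet{CFF}, the number of past symbols needed at time $i$ is a function of $U_i$ alone. The construction started at time $0$ goes on forever if this number is at most $i$ for all $i\ge0$. These conditions are independent, so $q$ is an explicit infinite product.

\subsection{Kernels with a reference string}

Here the number of symbols needed includes the distance to the last occurrence of $w$, and independence is lost. \citet{GG10} deal with this by rescaling time into blocks and comparing the stopping index of the algorithm with two other random times. An inequality adapted from \citet{Gal} bounds its tail by the return probabilities of an auxiliary chain. A second auxiliary chain is then shown to be transient by decomposing its excursions, and a renewal criterion concludes. The general theorem of \citet{GG13} also passes through an auxiliary coalescence time, attached to a ``skeleton'' of the kernel. The mean of that time is used to convert the $\alpha_k$ into new thresholds, which must satisfy conditions like those of \citet{CFF}.

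\subsection{The present approach}

A union bound does not need independence. The numbers of symbols needed are dominated by a stationary integrable sequence. Hence, with positive probability, a long enough string $w\ldots w$ placed just before time $0$ would meet every later need. This event depends only on nonnegative times, so it is independent of the event that the string is really there. This gives $q>0$. No separate tail estimate is required, because the stopping index has the law of a return time to a set of probability $q$, up to sign and a shift by one.

Several ingredients are borrowed. The constructions of Sections~\ref{sec:mix} and~\ref{sec:sim} are those of \citet{GG10}, who follow \citet{CFF}. The dominating sequence and the idea of starting with many copies of $w$ also occur in \citet[Section 6]{GG10}. The passage from $q>0$ to termination by the ergodic theorem is used by \citet{DP}, and belongs to the method of renovating events \citep[see][]{FK}. Splitting an event at a regeneration time is standard \citep{CFF,Gal,FZ}, and the formula for the mean is an instance of the recurrence formula of \citet{Kac}. Our contribution is the direct proof of Lemma~\ref{lem:q}, together with the observation that Kac's argument, applied to the algorithm itself, does the rest.

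\section{First result: the mixture of context trees}\label{sec:mix}

\subsection{Statement}

\begin{theo}[\citealp{GG10}]\label{theo1}
Suppose that $\alpha_k\to1$, and put $\lambda_k:=\alpha_k-\alpha_{k-1}$ for $k\ge-1$. There are a distribution $p_{-1}$ on $A$ and probabilistic context trees $(\tau_k,p_k)$, $k\ge0$, such that for all $a$ and $\uz$
\[
P(a|\uz)=\lambda_{-1}p_{-1}(a)+\sum_{k\ge0}\lambda_k\,p_k(a|c_k(\uz)).
\]
\end{theo}

We assume $\alpha_k\to1$ from now on.

\subsection{A partition of $[0,1[$}

Given $\uz$, take half-open intervals $I_k(a|\uz)$ of lengths $\alpha_k(a|\uz)-\alpha_{k-1}(a|\uz)$. Lay them side by side from $0$, in increasing order of the level $k\ge-1$ and, within a level, of $a$. The intervals $I(a):=I_{-1}(a|\uz)$ do not depend on $\uz$. The levels up to $k$ fill $[0,\sum_a\alpha_k(a|\uz)[$, which contains $[0,\alpha_k[$ and is contained in $[0,1[$. All the levels together therefore partition $[0,1[$. Define
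\[
f(u,\uz):=a\ \text{ if }\ u\in\bigcup_{k\ge-1}I_k(a|\uz),\qquad
\ell(u):=\min\{k\ge-1:u<\alpha_k\},
\]
and $\ell_i:=\ell(U_i)$, so that $\Prob(\ell_i=k)=\lambda_k$.

We have $\Prob(f(U_0,\uz)=a)=\lim_k\alpha_k(a|\uz)\le P(a|\uz)$. Both sides sum to $1$ over $a$, hence
\begin{equation}\label{eq:law}
\Prob(f(U_0,\uz)=a)=P(a|\uz).
\end{equation}
The point $u$ lies in an interval of level at most $\ell(u)$, so by \eqref{eq:suffix}
\begin{equation}\label{eq:local}
f(u,\uz)\text{ depends on $\uz$ only through }c_{\ell(u)}(\uz).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo1}]
If $\lambda_k>0$, put $p_k(a|c_k(\uz)):=\Prob(f(U_0,\uz)=a\mid\ell_0=k)$, which is well defined by \eqref{eq:local}. Otherwise choose $p_k$ arbitrarily. Now split \eqref{eq:law} according to the value of $\ell_0$.
\end{proof}

\section{Main result: perfect simulation}\label{sec:sim}

\subsection{The forward construction}

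Let $v\in A^\star$. Suppose that
\begin{equation}\label{eq:enough}
\ell(u)=-1,\quad\text{or}\quad v=xwy\ \text{ for some strings $x,y$ with }|x|\ge\ell(u).
\end{equation}
Then $c_{\ell(u)}(\uz v)$ is a suffix of $v$, so $f(u,\uz v)$ does not depend on $\uz$. We call this symbol $F(u,v)$. If \eqref{eq:enough} fails we put $F(u,v):=\star$. This is the update function of \citet{GG10}. It is clear from the definition that knowing more of the past never changes a symbol: for every $v'\in A^\star$ and every $\uz$,
\begin{equation}\label{eq:mono}
F(u,v)\ne\star\quad\Longrightarrow\quad F(u,v)=F(u,v'v)=f(u,\uz v).
\end{equation}

The \emph{run from $k$} starts with the empty string and, at times $i=k,k+1,\ldots$, writes the symbol $x_i=F(U_i,x_k^{i-1})$. It gets \emph{stuck} the first time $F$ returns $\star$. For $k\le n\le+\infty$, write $k\rch n$ if the run from $k$ does not get stuck at any time $i\le n$. This event depends only on $U_k^n$. We call $k$ a \emph{regeneration time} if $k\rch\infty$, and we put
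\[
q:=\Prob(0\rch\infty).
\]

\begin{lemma}\label{lem:glue}
Let $j<k\le n\le+\infty$. If $j\rch k-1$ and $k\rch n$, then $j\rch n$, and the two runs write the same symbols from time $k$ to time $n$.
\end{lemma}

\begin{proof}
If the runs agree on $[k,i-1]$, the string written before time $i$ by the run from $k$ is a suffix of the one written by the run from $j$. For $i\le n$ they then agree at time $i$, by \eqref{eq:mono}.
\end{proof}

\subsection{The algorithm}

Let $-\infty<m\le n\le+\infty$.

\medskip
\noindent{\bf Algorithm 1.} \emph{Try the runs from $k=m,m-1,m-2,\ldots$, always with the same sequence ${\bf U}$. At the first $k$ such that $k\rch n$, stop and return $k$ and the symbols $x_k^n$ written by that run.}
\medskip

The index returned is
\[
\theta[m,n]:=\sup\{k\le m:k\rch n\},\qquad\theta[m]:=\theta[m,m],
\]
with $\sup\emptyset=-\infty$. This is the variable $\theta[m,n]$ of \citet{GG10}, where $k\rch n$ is written $\mathcal{L}(U_k^n)=1$. Their pseudo-code stores the symbols found by unsuccessful runs instead of computing them again. By Lemma~\ref{lem:glue}, this changes neither the index nor the sample returned. For finite $n$, the algorithm makes finitely many steps exactly when $\theta[m,n]>-\infty$. For $n=+\infty$ the sample is infinite, and stopping means that $\theta[m,+\infty]>-\infty$.

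\subsection{Statement of the main theorem}

\begin{theo}\label{theo2}
Suppose that $\alpha(w_j)>0$ for $j=1,\ldots,|w|$ and that
\[
\sum_{k\ge0}(1-\alpha_k)<+\infty.
\]
Then $q>0$, and almost surely Algorithm 1 stops for all $-\infty<m\le n\le+\infty$. Moreover,
\begin{equation}\label{eq:mean}
\sum_{l\ge0}\Prob(\theta[0]<-l)=\frac1q-1<+\infty.
\end{equation}
\end{theo}

This is Theorem 5.1 of \citet{GG10}, with the value of the sum added.

\begin{coro}\label{coro}
Under the same hypotheses there is a stationary chain ${\bf X}$ compatible with $P$, unique in law, and Algorithm 1 returns $X_{\theta[m,n]}^n$. If $\cdots<T_0\le0<T_1<\cdots$ are the regeneration times, the strings $X_{T_i}^{T_{i+1}-1}$, $i\ne0$, are i.i.d.\ with mean length $1/q$.
\end{coro}

\section{Proof of Theorem~\ref{theo2}}\label{sec:proof}

\subsection{A run can go on forever}\label{sec:q}

Put $\epsilon:=\prod_{j=1}^{|w|}\alpha(w_j)>0$.

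\begin{lemma}\label{lem:q}
For every integer $M\ge0$,
\[
q\ge\epsilon^{M+1}(1-\delta_M),\qquad\text{where}\quad
\delta_M:=\sum_{k>M|w|}\Big(k+\frac{|w|}{\epsilon}\Big)\lambda_k.
\]
\end{lemma}

\begin{proof}
Say that $w$ is \emph{spontaneous at $s$} if $U_{s+j-1}\in I(w_j)$ for $j=1,\ldots,|w|$. This has probability $\epsilon$, and any run which passes through these $|w|$ times then writes $w$ there. Let
\[
D_i:=\min\{d\ge|w|:w\text{ is spontaneous at }i-d\}.
\]
This variable is independent of $\ell_i$. Trying only $d=|w|,2|w|,\ldots$, which are independent trials, we see that $\E D_i\le|w|/\epsilon$.

Call a time $i\ge0$ \emph{bad} if $\ell_i>M|w|$ and $w$ is not spontaneous at any $s$ with $\ell_i\le s\le i-|w|$. The event $G$ that no time is bad depends only on $U_0^{+\infty}$. The second condition for being bad says that $\ell_i+D_i>i$. So, by stationarity,
\[
\Prob(G^c)\le\sum_{i\ge0}\Prob\big(\ell_0>M|w|,\ \ell_0+D_0>i\big)
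=\E\big[(\ell_0+D_0)\,{\bf 1}\{\ell_0>M|w|\}\big]\le\delta_M.
\]
Let $H$ be the event that $w$ is spontaneous at each of $-|w|,-2|w|,\ldots,-(M+1)|w|$. It depends only on $U_{-\infty}^{-1}$, hence $\Prob(G\cap H)\ge\epsilon^{M+1}(1-\delta_M)$.

It remains to check that on $G\cap H$ the run from $-(M+1)|w|$ never gets stuck. At negative times it writes $w^{M+1}$. Suppose it has written a string $v$ up to time $i-1$, where $i\ge0$. If $\ell_i\le M|w|$, then \eqref{eq:enough} holds with $x=w^M$. If $\ell_i>M|w|$, then, as $i$ is not bad, $v$ contains a copy of $w$ starting at a time $s\ge\ell_i$. At least $s$ symbols of $v$ precede this copy, so \eqref{eq:enough} holds again.
\end{proof}

\subsection{End of the proof}\label{sec:kac}

Since $\sum_{k\ge0}k\lambda_k=\sum_{k\ge0}(1-\alpha_k)$ is finite, $\delta_M<1$ for large $M$, and Lemma~\ref{lem:q} gives $q>0$. By the ergodic theorem for the shift on ${\bf U}$, the regeneration times almost surely have density $q$ in both half-lines. In particular, for each $m$ there is one, say $k$, with $k\le m$. Then $\theta[m,n]\ge k>-\infty$ for all $m\le n\le+\infty$.

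Next, Lemma~\ref{lem:glue} shows that when $t\rch\infty$, a time $k<t$ is a regeneration time if and only if $k\rch t-1$. In other words,
\begin{equation}\label{eq:previous}
\text{if $t\rch\infty$, the last regeneration time before $t$ is $\theta[t-1]$.}
\end{equation}
Let $T$ be the first nonnegative regeneration time. By \eqref{eq:previous}, for $l\ge0$,
\[
\{T=l+1\}=\{\theta[l]<0\}\cap\{l+1\rch\infty\}.
\]
The two events on the right depend on $U_0^l$ and on $U_{l+1}^{+\infty}$ respectively. Hence $\Prob(T=l+1)=q\,\Prob(\theta[0]<-l)$. Summing over $l\ge0$ gives
\[
1-q=q\sum_{l\ge0}\Prob(\theta[0]<-l),
\]
which is \eqref{eq:mean}. Theorem~\ref{theo2} is proved.\qed

\subsection{Proof of Corollary~\ref{coro}}

The arguments are the usual ones \citep[see][]{CFF}, and we include them for completeness.

\emph{Existence.} By Lemma~\ref{lem:glue}, the runs from the regeneration times agree where they overlap, so they almost surely define a sequence ${\bf X}\in A^\Z$. By the same lemma every run agrees with ${\bf X}$ until it gets stuck. Thus Algorithm 1 returns $X_{\theta[m,n]}^n$, and $X_i$ is a function of $U_{-\infty}^i$. The construction commutes with the shift, so ${\bf X}$ is stationary. By \eqref{eq:mono}, $X_0=f(U_0,X_{-\infty}^{-1})$. Since $U_0$ is independent of $X_{-\infty}^{-1}$, compatibility follows from \eqref{eq:law}.

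\emph{Uniqueness.} Let $\mu$ be the law of a compatible stationary chain, and fix integers $j\le m\le n$. Draw $Y_{-\infty}^{j-1}$ from $\mu$, independently of ${\bf U}$, and put $Y_i:=f(U_i,Y_{-\infty}^{i-1})$ for $i\ge j$. By \eqref{eq:law}, ${\bf Y}$ has law $\mu$. If $\theta[m,n]\ge j$, then \eqref{eq:mono} and induction show that ${\bf Y}$ agrees with the run from $\theta[m,n]$ up to time $n$, so $Y_m^n=X_m^n$. The laws of these two strings are therefore within $\Prob(\theta[m,n]<j)$ in total variation. Let $j\to-\infty$.

\emph{Regeneration.} For a nonempty string $v$, let $C_s(v)$ be the event that $\theta[s+|v|-1]=s$ and the run from $s$ begins by writing $v$. It depends only on $U_s^{s+|v|-1}$, and its probability is $\pi(v):=\Prob(X_{\theta[0]}^0=v)$. By \eqref{eq:mean}, $\sum_v|v|\pi(v)=1/q$.

Put $B_i:=X_{T_i}^{T_{i+1}-1}$. Fix nonempty strings $v_{-r},\ldots,v_r$ and an integer $s_0$ with $-|v_0|<s_0\le0$. Define $s_{-r},\ldots,s_{r+1}$ by $s_{i+1}=s_i+|v_i|$. Applying \eqref{eq:previous} at $t=s_{r+1},s_r,\ldots,s_{-r+1}$ in turn gives
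\[
\{T_0=s_0,\ B_i=v_i\text{ for }|i|\le r\}=\{s_{r+1}\rch\infty\}\cap\bigcap_{|i|\le r}C_{s_i}(v_i).
\]
The events on the right are independent, so the probability is $q\prod_{|i|\le r}\pi(v_i)$. Summing over the $|v_0|$ values of $s_0$ and then over $v_0$ leaves $\prod_{0<|i|\le r}\pi(v_i)$. The strings $B_i$, $i\ne0$, are thus i.i.d.\ with law $\pi$.\qed

\section{Conclusion}\label{sec:concl}

The proof gives slightly more than the original statement. The regeneration blocks have the same law as the output of Algorithm 1 for a single site. Also, for any $M$ with $\delta_M<1$, there is the explicit bound
\[
\E|\theta[0]|\le\frac{1}{\epsilon^{M+1}(1-\delta_M)}-1.
\]

For this algorithm the summability hypothesis cannot be weakened. Suppose that $\sum_k(1-\alpha_k)=+\infty$. Since $|\theta[0]|\ge\ell_0$, the sum in \eqref{eq:mean} diverges. Since $0\rch\infty$ requires $\ell_i\le i$ for all $i\ge0$, we also have $q\le\prod_{i\ge0}\alpha_i=0$, so $\theta[0,+\infty]=-\infty$ almost surely.

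Finite windows can still be simulated in some nonsummable cases \citep{CFF,GG13}. That regime lies outside Theorem~\ref{theo2}, and our argument, which rests on $q>0$, does not reach it. We do not know whether it admits an equally short proof.

\end{document}
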